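\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Gauge groups and bisections beyond faithful flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hAut}{\widehat{\Aut}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sw}[2]{{#1}{}_{\scriptscriptstyle(#2)}}
\newcommand{\tr}[2]{{#1}{}^{\scriptscriptstyle<#2>}}

\numberwithin{equation}{section}
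\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
The gauge group of a faithfully flat Hopf--Galois extension is known to be the group of vertical bisections of its Ehresmann--Schauenburg bialgebroid, and to fit in a crossed module. We prove both results for all flat extensions, although the coproduct is then only partially defined. We also show that flatness cannot be dropped. For a complex linear algebraic group $G$, the correspondence between gauge transformations and bisections holds for all $\cO(G)$-Galois extensions if and only if $G$ is reductive. Examples include a family of noetherian extensions with one and the same Hopf algebroid and with gauge groups of different finite orders.
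\end{abstract}

\maketitle
\tableofcontents
\parskip=.75ex

\section{Introduction}

Gauge transformations of a principal bundle can be read off from its gauge groupoid, where they appear as vertical bisections. For a Hopf--Galois extension $B=A^{coH}\subseteq A$ the role of the groupoid is played by the algebra $\C=(A\ot A)^{coH}$, which is a bialgebroid when $A$ is faithfully flat over $B$ \cite{Sch98}. Under this hypothesis Han and Landi identified the gauge group with the group of vertical bisections of $\C$, and showed that these form a crossed module with the automorphisms of $\C$ \cite[Prop.~4.6, Thm.~7.1]{HL}. Han and Majid extended the identification to all bundle automorphisms, and the crossed module to all left Hopf algebroids \cite{HM}. Han and Schauenburg allowed the structure object to be a Hopf algebroid \cite[Lem.~4.17]{HS}.

In each of these works the extension is faithfully flat. Han and Landi did verify the identification by hand in an example of Bell \cite{Bell} which is only flat. They suggested that faithful flatness may be unnecessary when $B$ is commutative, and left its role in general open \cite[\S\S1, 5]{HL}. This is the question studied here.

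Our first result is that flatness is enough. If $A$ is flat as a left $B$-module, then bundle automorphisms correspond to bisections and gauge transformations to vertical ones (Theorem~\ref{main}). The crossed module persists, and the kernel of its boundary map is the group of central characters of $H$ (Theorem~\ref{crossed}). Nothing is assumed on the antipode. In particular no hypothesis on the extension is needed when $H$ is finite-dimensional or co-Frobenius, or when $A$ is commutative and finitely generated. The theory of Hopf algebroids does not apply directly, because the coproduct of $\C$ may fail to exist, even for a flat extension of commutative finitely generated algebras (Proposition~\ref{nocop}). We show that it is always defined on a dense submodule, and that this suffices.

One would like to remove flatness as well. Our second result is that this is impossible, and for classical structure groups we determine exactly when it can be done. If $G$ is a complex linear algebraic group which is not reductive, there is a \emph{commutative} $\cO(G)$-Galois extension for which the map from gauge transformations to bisections is neither injective nor surjective. For reductive $G$ the map is always bijective (Theorem~\ref{class}). The failure is not due to the definition of a bisection: for every even $N\geq4$ we give a noetherian extension with gauge group of order $N$ whose Ehresmann--Schauenburg Hopf algebroid exists and does not depend on $N$ (Theorem~\ref{kron}). These counterexamples are in particular Hopf--Galois extensions which are flat on neither side. We do not classify the noncommutative Hopf algebras for which the correspondence holds unconditionally.

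The positive results rest on the weak structure theorem for Hopf modules \cite{DT}, and use the formulas of \cite{HL,HM}. The noetherian examples are modelled on Beilinson's resolution of the diagonal of the projective line \cite{Bei}. The commutative ones use an idempotent ideal, as in almost ring theory \cite{GR}, and a zigzag computation of the kind familiar from the study of epimorphisms \cite{Isb,Laz}.

We proceed as follows. Notation and two facts on flatness are collected in \S\ref{s2}. The partial coproduct and the correspondence are treated in \S\ref{s3}, and the crossed module in \S\ref{s4}. In \S\ref{s5} we work out examples built from $\SL(2)$, and in \S\ref{s6} we deal with non-reductive groups. An appendix covers classical bundles of finite type.

\section{Algebraic preliminaries}\label{s2}

\subsection{Hopf--Galois extensions}
We work over $\IC$, with nonzero unital algebras, and use Sweedler notation. Let $H$ be a Hopf algebra with antipode $S$, let $A$ be a right $H$-comodule algebra with coaction $\delta$, and put $B=A^{coH}$. The extension $B\subseteq A$ is \emph{Hopf--Galois}, or $H$-Galois, if
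\[
\chi:A\ot_BA\to A\ot H,\qquad a'\ot_Ba\mapsto a'\sw a0\ot\sw a1
\]
is bijective. The translation map is $\tau(h)=\chi^{-1}(1\ot h)=\tr h1\ot_B\tr h2$. The following identities need no flatness \cite[3.4]{S2}:
\begin{gather}
\tr h1\ot_B\sw{\tr h2}0\ot\sw{\tr h2}1=\tau(\sw h1)\ot\sw h2,\label{t1}\\
\sw{\tr h1}0\ot_B\tr h2\ot\sw{\tr h1}1=\tau(\sw h2)\ot S(\sw h1),\label{t2}\\
\tr h1\tr h2=\eps(h)1,\qquad \sw a0\,\tau(\sw a1)=1\ot_Ba.\label{t3}
\end{gather}
We write $\hAut_H(A)$ for the group of \emph{bundle automorphisms}, that is, of colinear algebra automorphisms of $A$. The \emph{gauge group} $\Aut_H(A)$ is the subgroup of those which fix $B$ pointwise.

\subsection{Flat extensions}
We call a Hopf--Galois extension \emph{flat} if $A$ is flat as a left $B$-module. A \emph{Hopf module} is a right $A$-module and right $H$-comodule $M$ whose action $M\ot A\to M$ is colinear. We recall the weak structure theorem \cite{DT} with its proof.

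\begin{lem}\label{weak}
For a flat extension and a Hopf module $M$, the action $\mu_M:M^{coH}\ot_BA\to M$ is bijective, with inverse $m\mapsto\sw m0\,\tau(\sw m1)$.
\end{lem}
\begin{proof}
By flatness, $M^{coH}\ot_BA$ is the space of coinvariants of $M\ot_BA$ for the coaction on $M$. It contains $\sw m0\tau(\sw m1)$ by \eqref{t2}. The two identities \eqref{t3} show that the two composites are identity maps.
\end{proof}

In \cite{HM} faithful flatness is taken on the left, and in \cite{HL} on the right. Our hypothesis covers the second convention too.

\begin{lem}
A Hopf--Galois extension which is faithfully flat as a right $B$-module is flat.
\end{lem}
\begin{proof}
For a right comodule $V$ and a left $B$-module $N$, put $E_V(N)=(V\ot A\ot_BN)^{coH}$. This is the cotensor product of $A\ot_BN$ with $V$, the latter having the left coaction $v\mapsto S(\sw v1)\ot\sw v0$. Right flatness and $\chi$ give natural isomorphisms
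\[
A\ot_BE_V(N)\simeq\big((A\ot_BN)\ot H\big)\,\square_H\,V\simeq(A\ot_BN)\ot V .
\]
So $E_V$ is right exact, by faithful flatness. It preserves direct sums, hence $E_V(N)\simeq E_V(B)\ot_BN$. By \eqref{t2} we have $\sw v0\ot\tau(\sw v1)\in E_V(A)$, and multiplying the last two factors gives $v\ot1\in(V\ot A)^{coH}A$.

Every Hopf module $M$ is a quotient of $M\ot A$, so it is generated by its coinvariants. Thus $A$ is a generator of the Grothendieck category of Hopf modules, with endomorphism ring $B$. By the Gabriel--Popescu theorem \cite{GP}, the left adjoint $-\ot_BA$ of $\mathrm{Hom}(A,-)$ is exact.
\end{proof}

\section{The Ehresmann--Schauenburg algebra}\label{s3}

\subsection{The partial coproduct}
Let $B\subseteq A$ be any Hopf--Galois extension. The space $E=A\ot A$ is a Hopf module for the diagonal coaction and right multiplication on the second factor. Its coinvariants form a subalgebra
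\[
\C=\C(A,H)=E^{coH}\subseteq A\ot A^{op}.
\]
We write its elements as $X=x\ot\tilde x$, with a sum understood, so that $XY=xy\ot\tilde y\tilde x$. The source, target and counit are
\[
s(b)=b\ot1,\qquad t(b)=1\ot b,\qquad\eps(X)=x\tilde x\in B,
\]
and $\C$ is a $B$-bimodule by $b\cdot X\cdot b'=s(b)t(b')X=bx\ot\tilde xb'$. The usual formula for the coproduct only defines a map
\[
\Delta:\C\to E\ot_BE,\qquad\Delta(X)=\sw x0\ot\tau(\sw x1)\ot\tilde x .
\]

\begin{defi}
Let $\iota:\C\ot_B\C\to E\ot_BE$ be the natural map. The \emph{partial coproduct} of $\C$ is the relation
\[
\Gamma=\{(X,Z)\in\C\oplus(\C\ot_B\C)\;:\;\Delta(X)=\iota(Z)\}.
\]
Its \emph{domain} $\C_0$ is the projection of $\Gamma$ to $\C$. We write $Z=Z'\ot_BZ''$, with a sum understood.
\end{defi}

\begin{lem}\label{dense}
Let the extension be flat, and let $f:\C\to N$ be a right $B$-linear map to a right $A$-module.
\begin{itemize}
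\item[(i)] The map $f$ has a unique right $A$-linear extension to $E$.
\item[(ii)] If $f$ vanishes on $\C_0$, then $f=0$.
\end{itemize}
If $A$ is faithfully flat as a left $B$-module, then $\Gamma$ is the graph of the usual coproduct.
\end{lem}
\begin{proof}
Part (i) follows from the isomorphism $\mu_E:\C\ot_BA\to E$ of Lemma~\ref{weak}.

For (ii), consider $M=\C\ot_BE$, a Hopf module through its second factor. Since $E$ is a flat left $B$-module, $M$ embeds in $E\ot_BE$. By Lemma~\ref{weak} we have $\sw a0\ot\tau(\sw a1)\in\C\ot_BA$ for all $a\in A$, so $\Delta(X)\in M$. By \eqref{t1} the coaction of $M$ sends $\Delta(X)$ to
\[
\sw x0\ot\tau(\sw x1)\ot\sw{\tilde x}0\ot\sw x2\sw{\tilde x}1=\Delta(X)\ot1 .
\]
Thus both $\Delta$ and $\iota$ take values in $M^{coH}$.

Now $\mu_M\circ(\iota\ot_B\id_A)=\id_\C\ot_B\mu_E$, so $\iota\ot_B\id_A$ is a bijection onto $M^{coH}\ot_BA$. Hence the cokernel $Q$ of $\iota:\C\ot_B\C\to M^{coH}$ satisfies $Q\ot_BA=0$. The map $\Delta$ embeds the right $B$-module $\C/\C_0$ in $Q$, and flatness gives $(\C/\C_0)\ot_BA=0$. So $\C_0$ generates $E$ as a right $A$-module, and (ii) follows from (i).

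In the faithfully flat case $\iota$ itself is a bijection onto $M^{coH}$, which gives the last claim.
\end{proof}

\subsection{Bisections and gauge groups}
We use the definition of Han and Majid \cite[\S3.1]{HM}, which does not involve the coproduct.

\begin{defi}
A \emph{bisection} of $\C$ is a unital linear map $\sigma:\C\to B$ such that, for all $b\in B$ and $X,Y\in\C$,
\begin{itemize}
\item[(1)] $\sigma(t(b)X)=\sigma(X)b$;
\item[(2)] $\phi_\sigma:=\sigma\circ s$ is an algebra automorphism of $B$;
\item[(3)] $\sigma(XY)=\sigma\big(X\,t(\sigma(Y))\big)=\sigma\big(X\,s(\phi_\sigma^{-1}\sigma(Y))\big)$.
\end{itemize}
It is \emph{vertical} if $\phi_\sigma=\id_B$. We write $\hB(\C)$ for the set of bisections and $\B(\C)$ for the vertical ones.
\end{defi}

The vertical bisections are the bisections of \cite[Def.~4.4]{HL}; they are $B$-bilinear. When $A$ is commutative they are just the $B$-bilinear unital algebra maps $\C\to B$.

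For $F\in\hAut_H(A)$, the maps $\ell_F=F\ot\id$ and $r_F=\id\ot F$ restrict to bijections of $\C$. Put
\[
\sigma_F(X)=F(x)\tilde x .
\]
All three terms in (3) equal $F(x)F(y)\tilde y\tilde x$, so $\sigma_F$ is a bisection, with $\phi_{\sigma_F}=F|_B$. For every Hopf--Galois extension we thus have a map
\[
\alpha:\Aut_H(A)\to\B(\C),\qquad F\mapsto\sigma_F .
\]

\begin{lem}\label{lr}
Let $F\in\hAut_H(A)$ and $\phi=F|_B$. For all $(X,Z)\in\Gamma$,
\[
\ell_F(X)=s\big(\sigma_F(Z')\big)Z'',\qquad r_F^{-1}(X)=t\big(\phi^{-1}\sigma_F(Z'')\big)Z'.
\]
\end{lem}
\begin{proof}
Consider the two maps $E\ot_BE\to E$ which send $(a_1\ot a_2)\ot_B(a_3\ot a_4)$ to
\[
F(a_1)a_2a_3\ot a_4\qquad\text{and}\qquad a_1\ot a_2a_3F^{-1}(a_4).
\]
On $\Delta(X)$ they give the left hand sides, by \eqref{t3}. On $\iota(Z)$ they give the right hand sides.
\end{proof}

\begin{thm}\label{main}
Let $B\subseteq A$ be a flat Hopf--Galois extension. For $\sigma,\eta\in\hB(\C)$ there is a unique bisection $\sigma*\eta$ such that
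\begin{equation}\label{prod}
(\sigma*\eta)(X)=\sigma\big(s(\eta(Z'))Z''\big)\qquad\text{for all }(X,Z)\in\Gamma .
\end{equation}
This product makes $\hB(\C)$ a group, and $F\mapsto\sigma_F$ gives group isomorphisms
\[
\hAut_H(A)\simeq\hB(\C),\qquad\Aut_H(A)\simeq\B(\C).
\]
\end{thm}
\begin{proof}
The $A$-linear extension of $\sigma_F$ to $E$ is $a\ot a'\mapsto F(a)a'$. By Lemma~\ref{dense}(i), $\sigma_F$ therefore determines $F$.

Conversely, let $\sigma$ be a bisection with extension $\hat\sigma:E\to A$, and put $F(a)=\hat\sigma(a\ot1)$. Then $\hat\sigma(a\ot a')=F(a)a'$ and $F|_B=\phi_\sigma$. The map $\hat\sigma$ is colinear, because $E$ is generated over $A$ by coinvariants and $\sigma$ sends these to coinvariants. So $F$ is colinear.

Next we show that $F$ is multiplicative. Condition (3) says that, for $X,Y\in\C$,
\[
F(xy)\,\tilde y\,\tilde x=F(x)F(y)\,\tilde y\,\tilde x .
\]
For fixed $Y$ both sides are restrictions of right $A$-linear functions of $X\in E$. So the identity holds for $X=a\ot1$, that is, $F(ay)\tilde y=F(a)F(y)\tilde y$. For fixed $a$ the same argument applies to $Y$, and gives $F(aa')=F(a)F(a')$.

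To see that $F$ is bijective, let $M$ be the comodule $A$ with the right action $m\cdot a=mF(a)$. This is a Hopf module, and $M^{coH}$ is $B$ with right action twisted by the automorphism $\phi_\sigma$. Hence $a\mapsto1\ot_Ba$ is a bijection $A\to M^{coH}\ot_BA$. Its composite with $\mu_M$ is $F$, which is then bijective by Lemma~\ref{weak}. We conclude that $F\in\hAut_H(A)$ and $\sigma=\sigma_F$. Clearly $\sigma$ is vertical exactly when $F$ is a gauge transformation.

Finally, for bundle automorphisms $F,G$ we have
\begin{equation}\label{comp}
\sigma_{F\circ G}=\sigma_F\circ\ell_G .
\end{equation}
By Lemma~\ref{lr}, $\sigma_{F\circ G}$ satisfies \eqref{prod} for $\sigma=\sigma_F$ and $\eta=\sigma_G$. By Lemma~\ref{dense}(ii), it is the only bisection that does.
\end{proof}

The order of factors in \eqref{prod} is that of \cite{HM}. On vertical bisections the right hand side is $\eta(Z')\sigma(Z'')$, the convolution product of \cite{HL} in the opposite order.

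\begin{rem}\label{right}
If $S$ is bijective, then $\alpha$ is also bijective when $A$ is flat as a right $B$-module. Indeed $A^{op}$ is then a flat $H^{op}$-Galois extension. The flip is an algebra isomorphism $\C(A^{op},H^{op})\to\C(A,H)$ which exchanges $s$ and $t$. It matches vertical bisections, and carries the one attached to $F$ to $X\mapsto xF(\tilde x)=\sigma_{F^{-1}}(X)$.
\end{rem}

\section{Crossed module structures}\label{s4}

A crossed module consists of a group homomorphism $\mu:M\to N$ and an action $\triangleright$ of $N$ on $M$ by automorphisms, with
\[
\mu(n\triangleright m)=n\,\mu(m)\,n^{-1},\qquad\mu(m)\triangleright m'=m\,m'\,m^{-1}.
\]
Throughout this section the extension is flat.

\begin{defi}
The group $\Aut(\C)$ consists of the pairs $(\Phi,\varphi)$ of algebra automorphisms of $\C$ and of $B$ such that
\[
\Phi s=s\varphi,\qquad\Phi t=t\varphi,\qquad\eps\Phi=\varphi\eps,\qquad\big(\Phi\oplus(\Phi\ot_B\Phi)\big)(\Gamma)=\Gamma .
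\]
\end{defi}

By Lemma~\ref{dense}, for a faithfully flat extension this is the usual group of bialgebroid automorphisms. Since $\varphi=\eps\Phi s$, we often write $\Phi$ for the pair. Using Theorem~\ref{main}, we set
\[
\Ad_{\sigma_F}=(F\ot F)|_\C=\ell_F\circ r_F,\qquad\Phi\triangleright\sigma=\varphi\circ\sigma\circ\Phi^{-1}.
\]
The map $\Phi\triangleright\sigma$ is a bisection by transport of structure, and $\phi_{\Phi\triangleright\sigma}=\varphi\phi_\sigma\varphi^{-1}$. Let $Z(H)$ be the convolution group of \emph{central characters}, the algebra maps $z:H\to\IC$ with $z(\sw h1)\sw h2=\sw h1z(\sw h2)$.

\begin{thm}\label{crossed}
For a flat Hopf--Galois extension, $\Ad$ and $\triangleright$ make both $(\hB(\C),\Aut(\C))$ and $(\B(\C),\Aut(\C))$ crossed modules. In both cases the kernel of $\Ad$ is isomorphic to $Z(H)$.
\end{thm}

The proof is divided into three lemmas.

\begin{lem}
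The map $\Ad$ is a homomorphism $\hB(\C)\to\Aut(\C)$, and $\Ad_\sigma\triangleright\eta=\sigma*\eta*\sigma^{-1}$.
\end{lem}
\begin{proof}
Let $F\in\hAut_H(A)$. The pair $(F\ot F,F|_B)$ is compatible with the product, $s$, $t$ and $\eps$. From $\chi\circ(F\ot_BF)=(F\ot\id)\circ\chi$ we get $(F\ot_BF)\circ\tau=\tau$. So applying $F$ to every tensor factor commutes with $\Delta$, as it does with $\iota$. The same holds for $F^{-1}$, and hence $\Gamma$ is preserved. The map $F\mapsto F\ot F$ is multiplicative, and
\[
(\Ad_{\sigma_F}\triangleright\,\sigma_G)(X)=F\big(GF^{-1}(x)\,F^{-1}(\tilde x)\big)=\sigma_{FGF^{-1}}(X).\qedhere
\]
\end{proof}

\begin{lem}
The action $\triangleright$ is by group automorphisms, and $\Ad_{\Phi\triangleright\sigma}=\Phi\circ\Ad_\sigma\circ\,\Phi^{-1}$.
\end{lem}
\begin{proof}
Write $\Phi\triangleright\sigma_F=\sigma_{F'}$. For $(X,Z)\in\Gamma$, apply Lemma~\ref{lr} to $F$ and $(X,Z)$, and to $F'$ and $(\Phi X,\Phi Z'\ot_B\Phi Z'')\in\Gamma$. This gives
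\[
\ell_{F'}(\Phi X)=\Phi(\ell_FX),\qquad r_{F'}^{-1}(\Phi X)=\Phi(r_F^{-1}X).
\]
As $\Phi(\C_0)=\C_0$, the two identities
\[
\Phi\,\ell_F\,\Phi^{-1}=\ell_{F'},\qquad r_{F'}\,\Phi\,r_F^{-1}\,\Phi^{-1}=\id
\]
hold on $\C_0$. Each side is a right $B$-linear map $\C\to E$; for the second identity this uses $F'|_B=\varphi\circ F|_B\circ\varphi^{-1}$. By Lemma~\ref{dense}(ii) they hold on all of $\C$.

It follows that $\Phi\,\ell_Fr_F\,\Phi^{-1}=\ell_{F'}r_{F'}$, which is the formula for $\Ad$. Moreover, by \eqref{comp},
\[
\Phi\triangleright(\eta*\sigma_F)=\varphi\,\eta\,\ell_F\,\Phi^{-1}=(\Phi\triangleright\eta)\,\ell_{F'}=(\Phi\triangleright\eta)*(\Phi\triangleright\sigma_F).\qedhere
\]
\end{proof}

\begin{lem}
We have $\Ad_{\sigma_F}=\id$ if and only if $F(a)=\sw a0z(\sw a1)$ for some $z\in Z(H)$, which is then unique.
\end{lem}
\begin{proof}
Surjectivity of $\chi$ gives a cancellation rule: if $f:H\to A$ is linear and $\sw a0f(\sw a1)=0$ for all $a$, then $f=0$. This shows uniqueness.

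For $z\in Z(H)$ the formula defines a gauge transformation $F_z$, and $z\mapsto F_z$ is a homomorphism. Also $F_z(x)\ot F_z(\tilde x)=\sw x0\ot\sw{\tilde x}0\,z(\sw x1\sw{\tilde x}1)=X$ for $X\in\C$.

Conversely, suppose that $F\ot F$ fixes $\C$. Then $F|_B=\id$, and $(F\ot F)\circ\mu_E=\mu_E\circ(\id_\C\ot_BF)$. Evaluating on $\sw a0\ot\tau(\sw a1)\in\C\ot_BA$ gives
\[
F(a)\ot1=\sw a0\ot\tr{\sw a1}1F(\tr{\sw a1}2).
\]
Apply to the second factor a linear form taking $1$ to $1$. We obtain $F(a)=\sw a0z(\sw a1)$ for a linear form $z$ on $H$, with $z(1)=1$. Multiplicativity of $F$ reads
\[
\sw a0\sw{a'}0\big(z(\sw a1\sw{a'}1)-z(\sw a1)z(\sw{a'}1)\big)=0 .
\]
Cancelling first $a$ and then $a'$ shows that $z$ is a character. Colinearity of $F$ reads $\sw a0\ot\sw a1z(\sw a2)=\sw a0\ot z(\sw a1)\sw a2$, and cancellation shows that $z$ is central.
\end{proof}

The subgroup $\B(\C)$ is stable under $\triangleright$ and contains the kernel of $\Ad$. The three lemmas therefore prove Theorem~\ref{crossed}.

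\begin{cor}
Theorems~\ref{main} and~\ref{crossed} hold for every Hopf--Galois extension in which $H$ is co-Frobenius (for instance finite-dimensional), and for every one in which $A$ is commutative and finitely generated.
\end{cor}
\begin{proof}
Galois extensions for co-Frobenius Hopf algebras are flat \cite{KT,BDR}, and even projective \cite{SS}. The second case is Proposition~\ref{ft}.
\end{proof}

\section{Examples built from $\SL(2)$}\label{s5}

From now on $a,b,c,d$ and $x$ denote the generators introduced below.

\subsection{Invariants of pairs}
For the Hopf algebra $\IC[x]$ with $x$ primitive, a comodule algebra is an algebra with a locally nilpotent derivation $\partial$, the coaction being $\exp(x\partial)$. On a tensor product, $\partial$ acts by the Leibniz rule. Let
\[
O=\IC[a,b,c,d]/(ad-bc-1),\qquad\partial a=c,\quad\partial b=d,\quad\partial c=\partial d=0 .
\]
Then $O^\partial=\IC[c,d]\subseteq O$ is $\IC[x]$-Galois \cite[Ex.~2.4]{Bell}. We regard $O$ as the Hopf algebra $\cO(\SL(2))$, with matrix of generators $\sM=\left(\begin{smallmatrix}a&c\\b&d\end{smallmatrix}\right)$. Fix an integer $N\geq1$ and grade $O$ by
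\[
\deg c=\deg d=N,\qquad\deg a=\deg b=-N,
\]
so that $\partial$ has degree $2N$. Let
\[
K=\{\sw f1\ot S(\sw f2):f\in O\}\simeq O
\]
be the subalgebra of $O\ot O$ generated by the entries of $(\sM\ot1)(1\ot\sM)^{-1}$. It has total degree zero and is killed by $\partial$.

\begin{lem}\label{pairs}
Let $T\supseteq O$ be a commutative $\mathbb Q$-graded algebra with an $O$-basis of homogeneous elements $e_i$ of non-negative degree. Suppose that $\partial$ extends to a derivation of $T$ which kills the $e_i$. Then $T^\partial=\bigoplus_ie_i\,\IC[c,d]$, the extension $T^\partial\subseteq T$ is $\IC[x]$-Galois, and multiplication gives an isomorphism
\[
\bigoplus\nolimits_{i,j}\IC(e_i\ot e_j)\ot K\ot(1\ot\IC[c,d])\simeq(T\ot T)^\partial .
\]
In particular $(T\ot T)^\partial$ has no component of negative degree.
\end{lem}
\begin{proof}
The first claim is immediate. The second follows by base change, since $T=T^\partial\ot_{\IC[c,d]}O$. Multiplication $K\ot(1\ot O)\to O\ot O$ is bijective, so $(O\ot O)^\partial\simeq K\ot(1\ot\IC[c,d])$. Finally, $T\ot T$ is free over $O\ot O$ on the invariants $e_i\ot e_j$.
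\end{proof}

The lemma applies to the integral domain
\[
R=O[u,v]/(u^N-c,\;v^N-d),\qquad\deg u=\deg v=1,
\]
with basis $u^iv^j$, $0\leq i,j<N$. Let $H_N=\IC[g^{\pm1},x]$ be the commutative Hopf algebra with $g$ grouplike and $\Delta(x)=x\ot g^{-N}+g^N\ot x$. It coacts on $R$ by
\begin{align*}
\delta(u)&=u\ot g,&\delta(a)&=a\ot g^{-N}+c\ot x,\\
\delta(v)&=v\ot g,&\delta(b)&=b\ot g^{-N}+d\ot x .
\end{align*}
This coaction combines the grading with $\partial$. In particular the coinvariants, here and in tensor products, are the elements of degree zero killed by $\partial$. In $R\ot R$ we write $f$ for $f\ot1$ and $f'$ for $1\ot f$, and we put
\[
\gamma=av^{N-1}v'-bu^{N-1}u',\qquad Q=(R\ot R)/(uv'-vu').
\]

\begin{lem}\label{Q}
In $Q$ we have $u'=\gamma u$ and $v'=\gamma v$. The map $f_1\ot f_2\mapsto(f_1\ot1)\delta(f_2)$ induces an isomorphism $\chi_R:Q\to R\ot H_N$.
\end{lem}
\begin{proof}
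The first claim follows from $av^N-bu^N=1$. It gives $1=a'd'-b'c'=\gamma^N(a'd-b'c)$, so $\gamma$ is invertible in $Q$. With $\xi=ab'-ba'$ we have
\[
(a',b')=(a'd-b'c)\,(a,b)+\xi\,(c,d)=\gamma^{-N}(a,b)+\xi\,(c,d).
\]
Also $\chi_R(\gamma)=1\ot g$ and $\chi_R(\xi)=1\ot x$. So the $R$-algebra map with $g\mapsto\gamma$ and $x\mapsto\xi$ is inverse to $\chi_R$.
\end{proof}

\subsection{A flat extension without a coproduct}

\begin{prop}\label{nocop}
Let $N=2$, $H=H_2/(g^2-1)$ and $B=\IC[u^2,uv,v^2]$. Then $B\subseteq R$ is a flat $H$-Galois extension, and the element $X=u\ot u$ of $\C$ does not belong to $\C_0$.
\end{prop}
\begin{proof}
The coinvariants are the elements of even degree of $R^\partial=\IC[u,v]$, which form $B$. In $R\ot_BR$ we have
\[
u^2\cdot uv'=u\,(u'v')\,u'=u^2\cdot vu',
\]
so $u^2$ kills $uv'-vu'$. By symmetry so does $v^2$. These two elements generate the unit ideal of $R$, hence $uv'=vu'$. By Lemma~\ref{Q}, $R\ot_BR$ is then the quotient of $R\ot H_2$ by the elements $f\ot(g^2-1)$ with $f=u^2,uv,v^2$. This quotient is $R\ot H$, so the extension is Galois. It is flat by Proposition~\ref{ft}.

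Write $\C=\C^{ev}\oplus\C^{odd}$, where both tensor factors have even, respectively odd, degree. By Lemma~\ref{pairs}, $\C^{odd}$ lies in total degrees at least $2$. Let $F$ be the gauge transformation which multiplies degree $n$ by $(-1)^n$. Then $\eps-\sigma_F$ vanishes on $\C^{ev}$ and equals $2\eps$ on $\C^{odd}$. Its values therefore lie in degrees at least $2$.

Suppose that $(X,Z)\in\Gamma$. Lemma~\ref{lr} gives
\[
2X=X-\ell_F(X)=s\big((\eps-\sigma_F)(Z')\big)Z''.
\]
The $\C^{odd}$-component of the right hand side lies in degrees at least $4$. This is absurd, since $X$ is a nonzero element of $\C^{odd}$ of degree $2$.
\end{proof}

\subsection{One Hopf algebroid with many gauge groups}
Let $N\geq4$ be even. We extend the coaction to the matrix algebra $M_2(R)$ by $\delta(e_{ij})=e_{ij}\ot g^{i-j}$, so that the matrix unit $e_{ij}$ has degree $i-j$. The coinvariants form the four-dimensional Kronecker algebra
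\[
B=\IC e_{11}\oplus\IC e_{22}\oplus\IC ue_{12}\oplus\IC ve_{12},
\]
whose centre is $\IC$. Let $A$ be the part of even degree of $M_2(R)$:
\[
A=\begin{pmatrix}R^{ev}&R^{odd}\\R^{odd}&R^{ev}\end{pmatrix}.
\]
It is a comodule algebra for the Hopf subalgebra $H=\IC[g^{\pm2},x]$ of $H_N$. It is a finite module over its centre $R^{ev}$, which is finitely generated, so $A$ is noetherian.

\begin{thm}\label{kron}
The extension $B\subseteq A$ is $H$-Galois, and:
\begin{itemize}
\item[(i)] $\C\simeq\cO(\SL(2))\ot B\ot B^{op}$, and $s,t,\eps,\Delta$ are given by the tensor product Hopf algebroid structure, which does not depend on $N$;
\item[(ii)] the vertical bisections are the points of $\SL(2,\IC)$;
\item[(iii)] the gauge group is cyclic of order $N$, and the image of $\alpha$ is $\{\pm1\}$.
\end{itemize}
Thus $\alpha$ is neither injective nor surjective, and $A$ is flat over $B$ on neither side.
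\end{thm}
\begin{proof}
We first treat $M_2(R)$. Its tensor square over $\IC e_{11}\oplus\IC e_{22}$ is the free $R\ot R$-module on the elements $f^j_{il}=e_{ij}\ot e_{jl}$. Balancing over $ue_{12}$ and $ve_{12}$ adds the relations
\[
uf^2_{il}=u'f^1_{il},\qquad vf^2_{il}=v'f^1_{il}.
\]
By Lemma~\ref{Q} and the identity $av^N-bu^N=1$, these are equivalent to $f^2_{il}=\gamma f^1_{il}$ and $(uv'-vu')f^1_{il}=0$. Hence
\[
M_2(R)\ot_BM_2(R)=\bigoplus\nolimits_{i,l}Q\,f^1_{il},\qquad\chi(qf^1_{il})=\chi_R(q)\,(e_{il}\ot g^{1-l}),
\]
and $\chi$ is bijective. Declare $g$ odd and $x$ even. Then $\chi$ maps the summand of parities $(p,q)$ to the summand of parities $(p+q,q)$. It is therefore bijective on the summand $(0,0)$, which says that $A$ is $H$-Galois.

(i) For an element of $\C$, the coefficient of $e_{ij}\ot e_{kl}$ lies in $(R\ot R)^\partial$ and has degree $n=(j-i)+(l-k)\leq2<N$. By Lemma~\ref{pairs}, the degree $n$ part of $(R\ot R)^\partial$ is the free $K$-module on the monomials of degree $n$ in $u,v,u',v'$. The algebra $K$ is even in each tensor factor. So a monomial of degree $p$ in $u,v$ and degree $q$ in $u',v'$ is allowed exactly when
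\[
p+q=n,\qquad p\equiv j-i,\quad q\equiv l-k\pmod 2 .
\]
The congruences give $p\geq|j-i|$ and $q\geq|l-k|$, which forces $p=j-i$ and $q=l-k$. Thus $\C=K\ot B\ot B^{op}$, with $K$ central.

On $O\subseteq A$ the coaction is $f\mapsto\sw f1\ot\pi(\sw f2)$, where $\pi:O\to H$ is the Hopf algebra map with $\pi(\sM)=\left(\begin{smallmatrix}g^{-N}&0\\x&g^N\end{smallmatrix}\right)$. Applying $\chi$ shows that $\tau(\pi f)=S(\sw f1)\ot_B\sw f2$. So, for $\beta,\beta'\in B$, the element $X=\beta\sw f1\ot S(\sw f2)\beta'$ satisfies
\[
\eps(X)=\eps(f)\beta\beta',\qquad\Delta(X)=\big(\beta\sw f1\ot S(\sw f2)\big)\ot_B\big(\sw f3\ot S(\sw f4)\beta'\big).
\]
These are the tensor product structure maps.

(ii) A vertical bisection is $B$-bilinear, so it is determined by its restriction to $K$. For $\kappa\in K$, condition (3) gives $\sigma(\kappa\,s(\beta))=\sigma(\kappa\,t(\beta))$. Hence $\sigma(\kappa)$ is central in $B$, and so a scalar. By (3) again, $\sigma|_K$ is a character. Conversely, the $B$-bilinear extension of any character of $K$ is a vertical bisection.

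(iii) For $\omega\in\IC$ with $\omega^N=1$, let $F_\omega$ multiply the degree $2n$ part of $A$ by $\omega^n$. It commutes with $\partial$, so it is a gauge transformation. Since $F_\omega(\sM)=\omega^{N/2}\sM$, its bisection is the point $\omega^{N/2}=\pm1$ of $\SL(2,\IC)$. The $F_\omega$ are distinct, as $F_\omega(u^2)=\omega u^2$.

Let $F$ be any gauge transformation. It preserves the centre $R^{ev}$, and by (ii) we have $F(\sM)=W\sM$ for some $W\in\SL(2,\IC)$. Applying $F$ to $u^2\cdot ve_{12}=uv\cdot ue_{12}$ and $uv\cdot ve_{12}=v^2\cdot ue_{12}$ gives
\[
F(u^2)/u^2=F(uv)/uv=F(v^2)/v^2=:\omega
\]
in the field of fractions of $R$. So $W\binom cd=\omega^{N/2}\binom cd$. As $c,d$ are algebraically independent, $W$ is a scalar, and $\omega^{N/2}=W=\pm1$. Therefore $\omega$ is a complex $N$-th root of unity.

Now $F$ and $F_\omega$ agree on $u^2,uv,v^2,a,b$, which generate $R^{ev}$. They then agree on $R^{ev}B$, the upper triangular part of $A$. For $y\in R^{odd}e_{21}$ the element $F(y)\in R^{odd}e_{21}$ is determined by $F(y)\,ue_{12}=F(y\,ue_{12})$, because $R$ is a domain. Hence $F=F_\omega$.

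The last claim follows from Theorem~\ref{main} and Remark~\ref{right}.
\end{proof}

\section{Non-reductive structure groups}\label{s6}

The algebras of Theorem~\ref{kron} are noncommutative. We now show that commutativity does not help, and that the structure group decides the matter.

\begin{thm}\label{class}
For a complex linear algebraic group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is reductive;
\item[(b)] every $\cO(G)$-Galois extension is flat;
\item[(c)] $\alpha$ is injective for every $\cO(G)$-Galois extension;
\item[(d)] $\alpha$ is surjective for every $\cO(G)$-Galois extension.
\end{itemize}
If $G$ is not reductive, there is a commutative $\cO(G)$-Galois extension for which $\alpha$ is neither injective nor surjective.
\end{thm}

If $G$ is reductive, every $\cO(G)$-comodule is injective. A Galois extension which is injective as a comodule, for a Hopf algebra with bijective antipode, is faithfully flat \cite[Thm.~I]{S1}. So (a) implies (b). By Theorem~\ref{main}, (b) implies (c) and (d). It remains to prove the last sentence of the theorem.

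\subsection{The additive group}
Take $N=1$ in \S\ref{s5} and adjoin to $O$ all positive rational powers of $d$:
\[
T=O[\,d^q:q\in\mathbb Q_{>0}\,],\qquad D=T^\partial=\IC[\,c,d^q:q\in\mathbb Q_{>0}\,].
\]
Lemma~\ref{pairs} applies, with basis $d^q$, $0\leq q<1$. The element $d$ is not a zero divisor in $T$. The homogeneous ideals
\[
\fm=\bigcup\nolimits_{q>0}d^qT,\qquad\fn=\fm^\partial=\bigcup\nolimits_{q>0}d^qD
\]
of $T$ and of $D$ satisfy $\fn\fm=\fm$. We have $T/\fm=O/(d)=\IC[a,c^{\pm1}]$. The element $w=a/c$ of this ring has degree $-2$, and $\partial w=1$.

Let $\Lambda=\IC[\theta]/(\theta^2)$ and $A_0=\Lambda[w]$, with derivation $\partial/\partial w$. Map $A_0$ to $T/\fm$ by $\theta\mapsto0$ and $w\mapsto a/c$. Our comodule algebra is the fibre product
\[
A=T\times_{T/\fm}A_0,
\]
with projections $p_1:A\to T$ and $p_2:A\to A_0$. The map $p_2$ is onto, and we identify its kernel with $\fm$. The image $p_1(A)$ is the preimage of $\IC[w]$ in $T$. The coinvariants are
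\[
B=\{(f,\lambda)\in D\times\Lambda:\ f\equiv\lambda|_{\theta=0}\bmod\fn\}=\Lambda\oplus\fn,\qquad\theta\fm=0 .
\]

\begin{lem}
The extension $B\subseteq A$ is $\IC[x]$-Galois.
\end{lem}
\begin{proof}
The canonical map gives a morphism from the first of the following exact sequences to the second:
\begin{gather*}
\fm\ot_BA\to A\ot_BA\to A_0\ot_BA\to0,\\
0\to\fm[x]\to A[x]\to A_0[x]\to0 .
\end{gather*}
It is enough to show that the two outer maps are bijective. Since $\fn A=\fm$, we have $A_0\ot_BA=A_0\ot_\Lambda A_0$, which maps bijectively to $A_0[x]$.

Since $\fn\fm=\fm$ and $\fn A_0=0$, we have $\fm\ot_BA_0=0$. So $\fm\ot_B\fm\to\fm\ot_BA$ is onto, and it suffices to show that $\fm\ot_B\fm\to\fm[x]$ is bijective. Let $f\in D$ and $y,y'\in\fm$, and write $y=d^qy_1$ with $q>0$ and $y_1\in\fm$. Both $fd^q$ and $d^q$ lie in $\fn\subseteq B$, so
\[
fy\ot_By'=y_1\ot_Bfd^qy'=y\ot_Bfy'.
\]
Hence $\fm\ot_B\fm=\fm\ot_D\fm$. Finally $d^qT\simeq T$, and $D\subseteq T$ is Galois. Therefore
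\[
\fm\ot_D\fm=\varinjlim\,(d^qT\ot_Dd^qT)\simeq\varinjlim\,d^{2q}\,T[x]=\fm[x].\qedhere
\]
\end{proof}

Let $\rho:A\to\IC[w]$ be reduction modulo $\fm$ and $\theta$. The next lemma says that $\C$ does not see the orbit $\Spec\IC[w]$.

\begin{lem}\label{const}
For every $X\in\C(A,\IC[x])$ the element $(\rho\ot\rho)(X)$ is a scalar.
\end{lem}
\begin{proof}
By Lemma~\ref{pairs}, $(p_1\ot p_1)(X)$ has no component of negative degree. The same is then true of its image in $T/\fm\ot T/\fm$. This image is $(\rho\ot\rho)(X)\in\IC[w]\ot\IC[w]$, and $w$ has negative degree.
\end{proof}

Consider the gauge transformations
\[
F_\theta=\id+\theta\partial\ \text{ of }A,\qquad F_c=\exp(c\,\partial)\ \text{ of }T .
\]

\begin{lem}\label{two}
\begin{itemize}
\item[(i)] $F_\theta\neq\id$, but $\sigma_{F_\theta}=\eps$.
\item[(ii)] $F_c$ does not preserve $p_1(A)$, but $\C(A,\IC[x])$ has a vertical bisection $\sigma$ with $p_1\circ\sigma=\sigma_{F_c}\circ(p_1\ot p_1)$.
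\end{itemize}
\end{lem}
\begin{proof}
(i) On $A_0$ the map $F_\theta$ induces $w\mapsto w+\theta$, so it is not the identity. With $m$ the multiplication of $A$, we have
\[
\sigma_{F_\theta}(X)-\eps(X)=\theta\,m\big((\partial\ot\id)X\big).
\]
By Lemma~\ref{const}, $m((\partial\ot\id)X)$ lies in $\ker\rho=\fm+\theta A$, which is killed by $\theta$.

(ii) On $T/\fm$ the map $F_c$ induces $w\mapsto w+c$, and $w+c\notin\IC[w]$. This proves the first claim. Define
\[
\sigma(X)=\Big(\sigma_{F_c}\big((p_1\ot p_1)X\big),\ \eps\big((p_2\ot p_2)X\big)\Big)\in D\times\Lambda .
\]
By Lemma~\ref{const}, the first entry modulo $\fn$ and the second modulo $\theta$ both equal the scalar $(\rho\ot\rho)(X)$. So $\sigma$ takes values in $B$. It is a $B$-bilinear unital algebra map, hence a vertical bisection.
\end{proof}

\subsection{Extension of the structure group}
We keep the notation above and complete the proof of Theorem~\ref{class}.

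Let $G$ be non-reductive, with Levi decomposition $G=U\rtimes L$ \cite{Mos}, so that the unipotent radical $U$ is nontrivial. Choose a surjective homomorphism $f_0:U\to\Ga$ and a one-parameter subgroup $\Ga\subseteq U$ which splits it. The regular function $f(yl)=f_0(y)$, for $y\in U$ and $l\in L$, satisfies $f(\lambda h)=\lambda+f(h)$ for $\lambda\in\Ga$ and $h\in G$. Hence multiplication gives $\Ga\times G_1\simeq G$, where $G_1=f^{-1}(0)$ contains $1$.

Let $P=\Spec A$. The quotient
\[
P'=(P\times G)/\Ga\simeq P\times G_1,\qquad[y\lambda,h]=[y,\lambda h],
\]
is an affine scheme with a right action of $G$. For any commutative algebra $C$, its $C$-points are the $\Ga(C)$-orbits in $P(C)\times G(C)$. Put $A'=\cO(P')$. Its $G$-invariants are the $\Ga$-invariants of $A$, namely $B$.

The Galois property of $A$ says that two points of $P(C)$ with the same image in $\Spec B$ differ by a unique element of $\Ga(C)$. It follows that two points of $P'(C)$ with the same image differ by a unique element of $G(C)$. So $B\subseteq A'$ is a commutative $\cO(G)$-Galois extension.

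Restriction along $y\mapsto[y,1]$ is a surjective $\Ga$-equivariant algebra map $j:A'\to A$, which is the identity on $B$. Thus $j\ot j$ maps $\C'=\C(A',\cO(G))$ to $\C(A,\IC[x])$. A gauge transformation $F$ of $A$ induces one of $A'$, denoted $F'$, by acting on the first factor of $P\times G$. It satisfies
\begin{equation}\label{ind}
j\circ F'=F\circ j,\qquad\sigma_{F'}=\sigma_F\circ(j\ot j).
\end{equation}
By Lemma~\ref{two}(i), $F'_\theta$ is not the identity while $\sigma_{F'_\theta}=\eps$. Hence $\alpha$ is not injective for $A'$.

Next, with $\sigma$ as in Lemma~\ref{two}(ii), $\sigma\circ(j\ot j)$ is a vertical bisection of $\C'$. Suppose that it equals $\sigma_{\tilde F}$ for a gauge transformation $\tilde F$ of $A'$. We invert $d\in B$. The projection $p_1$ gives
\[
B[d^{-1}]=D[d^{-1}],\qquad A[d^{-1}]=T[d^{-1}]=D[d^{-1}][b].
\]
So $A'[d^{-1}]\simeq T[d^{-1}]\ot\cO(G_1)$ is a Galois extension which is free over $B[d^{-1}]$. As localisation is exact, its Ehresmann--Schauenburg algebra is $\C'[s(d)^{-1},t(d)^{-1}]$.

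Both $\tilde F$ and the induced map $F'_c$ are gauge transformations of $A'[d^{-1}]$. By \eqref{ind}, which also holds after localisation, and by Lemma~\ref{two}(ii), their bisections agree on $\C'$. They then agree on its localisation, and Theorem~\ref{main} gives $\tilde F=F'_c$ on $A'[d^{-1}]$. Applying $j$, we find
\[
F_c\big(p_1j(y)\big)=p_1j\big(\tilde F(y)\big)\qquad\text{for all }y\in A'.
\]
As $j$ is onto, $F_c$ preserves $p_1(A)$. This contradicts Lemma~\ref{two}(ii). Hence $\alpha$ is not surjective for $A'$, and Theorem~\ref{class} is proved. \qed

\appendix
\section{Classical bundles of finite type}

The counterexamples of Theorem~\ref{kron} are finitely generated, and those of Theorem~\ref{class} are commutative. No counterexample has both properties, as the following standard application of Zariski's main theorem shows.

\begin{prop}\label{ft}
A Hopf--Galois extension $B\subseteq A$ with $A$ commutative and finitely generated is flat.
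\end{prop}
\begin{proof}
The algebra $A\ot H$ is a quotient of $A\ot A$, so $H$ is commutative and finitely generated. The linear algebraic group $G=\Spec H$ acts freely on $P=\Spec A$. The quotient sheaf $P/G$ is then an algebraic space of finite type over $\IC$, and $P\to P/G$ is a $G$-torsor \cite[Cor.~10.4]{LMB}. In particular $P\to P/G$ is flat, and the ring of global functions of $P/G$ is $B$.

The Galois condition $P\times G\simeq P\times_{\Spec B}P$ says that $P/G\to\Spec B$ is a monomorphism. It is of finite type, hence quasi-finite and separated. Such a morphism of algebraic spaces is quasi-affine \cite[Thm.~A.2]{LMB}. So $P/G$ is a quasi-affine scheme, and its map to $\Spec B$ is an open immersion. Thus $P\to\Spec B$ is flat.
\end{proof}

\end{document}
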